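\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title[$m$-cluster categories of marked surfaces]{A geometric description of the $m$-cluster categories of marked surfaces}
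\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the generalised $m$-cluster category of any $(m+2)$-angulated
unpunctured surface as a category of curves. This determines its
indecomposable objects and its $m$-cluster tilting objects, and extends
results of Baur and Marsh for polygons and of Br\"ustle and Zhang for $m=1$.
The role of the $m$-diagonals is played by the curves of winding number zero
modulo $m$. We also prove that mutation is transitive if the angulation has
at least three polygons, and that for every $m\geq 3$ there is a surface with
two polygons and infinitely many mutation classes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $m\geq 1$, let $S$ be a compact oriented surface with marked points on its
boundary, and let $T$ be a dissection of $S$ into $n$ polygons with $m+2$ sides
each. The dissection assigns a winding number in $\Z/m$ to every curve joining
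two marked points, and we call the curve an $m$-curve if this number is zero.
We construct a category $\D_T$ whose indecomposable objects are the $m$-curves
other than the boundary segments, together with families of objects
supported on closed curves. The dissection also determines a Ginzburg dg
algebra, and hence a generalised $m$-cluster category $\C_T$ in the sense of
Amiot~\cite{amiot} and Guo~\cite{guo}.

Our main result, Theorem~\ref{thm:main}, is that $\D_T$ and $\C_T$ are
equivalent for all $m$, $S$ and $T$. Extensions are counted by crossings, the
shift rotates the ends of a curve, and irreducible maps move one end by $m$
steps. We deduce that the basic $m$-cluster tilting objects of $\C_T$ are
exactly the $(m+2)$-angulations of $S$ made of $m$-curves
(Theorem~\ref{thm:tilting}).

If $S$ is a disc, then $\C_T$ is the $m$-cluster category of type $A_{n-1}$
and we recover the theorem of Baur and Marsh~\cite{bm1}, which
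extended~\cite{ccs}. Further models for $m$-cluster categories of hereditary
algebras were given in type $D$ in~\cite{bm2} and, for subcategories, in
affine types; see~\cite{torkildsen} and~\cite{jm}. For $m=1$ arbitrary
surfaces are well understood: the objects were described by Br\"ustle and
Zhang~\cite{bz}, the extensions in~\cite{zzz}, and punctures were treated
in~\cite{qz}. For general $m$, Ginzburg algebras of angulations appear
in~\cite{iq}, \cite{christ1} and~\cite{lz}. Le and Zhu~\cite{lz} show that
flips are compatible with mutation and count the complements of certain almost
complete cluster tilting objects; see also the work of Jacquet-Malo cited
there. As far as we know, neither the objects nor the $m$-cluster tilting
objects of $\C_T$ had been classified for a general surface when $m>1$.

The closest earlier work is that of Christ~\cite{christ1,christ2}. He relates
the \emph{relative} Ginzburg algebra of $T$ to the $m$-periodic topological
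Fukaya category of $S$. For $m=1$ he identifies the latter with Wu's Higgs
category~\cite{wu}, whose stable category is $\C_T$. Our strategy is modelled
on this. For $m>1$, however, the Fukaya category is too large: for a polygon
it contains every diagonal. We cut it down by a condition at the boundary, and
compare the result with $\C_T$ by silting reduction~\cite{iy}.

We further study mutation. Flip graphs of polygon dissections of surfaces can
be disconnected, as was observed in~\cite{bmqs}. We show that if $n\geq 3$, or
if $S$ has genus zero, winding numbers are the only obstruction. Thus all
$m$-cluster tilting objects of $\C_T$ are related by mutations, and the flip
graph of all $(m+2)$-angulations has exactly $m^{2g+b-1}$ components, where
$g$ is the genus and $b$ the number of boundary components
(Theorem~\ref{thm:mutation}). An example shows that the bound $n\geq3$ is
optimal for every $m\geq 3$. We do not determine the mutation classes in
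general when $n\leq 2$ and $g\geq 1$.

\section{Notation and Definitions}\label{se:notation}

We fix an algebraically closed field $k$ and put $D=\Hom_k(-,k)$ and $N=m+2$.
Modules are right modules, and paths are composed from left to right.

Let $S$ be a compact connected oriented surface of genus $g$ with $b\geq1$
boundary components, and let $M\subset\partial S$ be a finite set meeting
each of them. The \emph{forward} direction on $\partial S$ has $S$ on its
left. A \emph{curve} is a non-contractible path with ends in $M$, up to
reversal and homotopy fixing the ends. The \emph{boundary segments} into which
$M$ divides $\partial S$ are curves; all other curves are \emph{inner}. An
\emph{arc} is a simple inner curve. We write $\rho\gamma$ for the curve
obtained by moving both ends of $\gamma$ forward by one segment.

We write $\crs(\gamma,\delta)$ for the minimal number of interior crossings of
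two curves or closed curves, so that $\crs(\gamma,\gamma)$ counts each
self-crossing twice. For curves, it is the number of lifts of $\gamma$ to the
universal cover which cross a fixed lift of $\delta$.

An \emph{angulation} is a set $T$ of non-crossing arcs which cut $S$ into
$N$-gons. Its \emph{edges} are these arcs and the boundary segments. An arc
gives two \emph{sides} of polygons, and a boundary segment gives one. We number
the sides of each polygon anticlockwise by $\Z/N$. The number $n$ of polygons
satisfies
\begin{equation}\label{eq:area}
nm=|M|-2\chi(S)=|M|+4g+2b-4.
\end{equation}

Fix an angulation $T$. Join the centre of each polygon to its vertices, and
foliate each resulting triangle by lines joining its two marked vertices. This
gives a line field which is tangent to all edges and radial at the marked
points. For an oriented curve or simple closed curve $\gamma$, let $w(\gamma)$
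be the number of anticlockwise half-turns made by the tangent of $\gamma$
relative to the line field. (For a curve we compute this on an embedded lift
to the universal cover.) A small anticlockwise circle gives $N$ around a centre
and $2$ elsewhere. So $w=w_T$ is well defined \emph{modulo $m$}, and we always
regard it in this way. It has the usual properties of winding numbers
(cf.~\cite{hj}):
\begin{itemize}
\item[(W1)] $w$ changes sign under reversal and vanishes on boundary segments.
Moving the terminal end of a curve forward by one segment adds $1$ to $w$.
\item[(W2)] Cut $S$ along some arcs, and let $\alpha_1,\dots,\alpha_r$ be the
segments of a boundary component of the result, oriented forward. Then the
parallel closed curve $c$ has $w(c)=\sum_i(w(\alpha_i)+1)$.
\item[(W3)] The winding numbers of the boundary curves of a subsurface $Y$,
oriented with $Y$ on their left, add up to $2\chi(Y)$.
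\item[(W4)] The Dehn twist $t_c$ satisfies
$w(t_c\gamma)=w(\gamma)+\langle\gamma,c\rangle w(c)$, where
$\langle\ ,\ \rangle$ is the algebraic intersection number.
\end{itemize}

A \emph{chord} is a segment in a polygon joining two different sides. A
\emph{strand} is a sequence of chords, each continuing the previous one across
an arc of $T$, which starts and ends on $\partial S$. A \emph{closed strand}
is a cyclic sequence of this kind. Sliding the ends of a curve $\gamma$
backwards into the preceding boundary segments and pulling it tight gives a
strand $\gamma^\circ$. This is a bijection between curves and strands up to
reversal.

A \emph{grading} of a strand or closed strand assigns a degree in $\Z/m$ to each
point where it meets an edge, so that along each chord the degree increases by
the number of sides lying strictly to the right of the chord. This does not
depend on the direction of travel. The increase is the contribution of the
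chord to the winding number, so the total increase along $\gamma^\circ$ is
$w(\gamma)$.

\begin{definition}
An \emph{$m$-curve} is a curve $\gamma$ with $w(\gamma)=0$. We grade
$\gamma^\circ$ so that both ends have degree $0$. An \emph{$m$-arc} is an arc
which is an $m$-curve. An \emph{$m$-loop} is a graded closed strand, up to
rotation and reversal, which is not a proper power of a graded closed strand.
\end{definition}

Every edge of $T$ is an $m$-curve. Every closed strand has a power which can be
graded.

\begin{ex}\label{ex:polygon}
Consider a polygon with $r$ sides, all of which are $m$-curves. By (W2) and (W3)
we have $r\equiv2\pmod m$, and a diagonal cutting off $s$ sides is an $m$-curve
if and only if $s\equiv1\pmod m$. So if $S$ is a disc, the inner $m$-curves are
the $m$-diagonals of~\cite{bm1}. There are no $m$-loops in this case.
\end{ex}

\section{A category of curves}\label{se:category}

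We first attach a category to each polygon, and then glue along the arcs. We
use matrix factorisations, as in the models of Fukaya categories
in~\cite{dk} and~\cite{bocklandt}. The results of this section are analogues of
results in~\cite{hkk} and~\cite{christ1,christ2}; we prove them in the form we
need.

For a polygon $P$, let $H_P$ be the path algebra of the cyclic quiver with the
sides of $P$ as vertices and arrows $i\to i+1$, graded by path length. Let
$R\subseteq\prod_PH_P$ be spanned by the paths of positive length and the
idempotents $e_x$, where $x$ is an edge and $e_x$ is the sum of the idempotents
$e_i$ of its sides. Let $c_i$ be the cycle of length $N$ at the side $i$.

Choose signs $\varepsilon_i$ with $\varepsilon_{i+1}=(-1)^{N-1}\varepsilon_i$.
Put $\lambda_i=\pm\varepsilon_i$, using opposite signs for the two sides of each
arc, and let $z=\sum_i\lambda_ic_i$. Let $A$ be $R$ or $H_P$, and let $A_+$ be its
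part of positive degree. Then $z$ is a non-zero-divisor on $A$, and
$za=\sigma(a)z$ for an automorphism $\sigma$ which multiplies each arrow by a
sign.

Let $V$ be a graded $A_0$-module, finite dimensional in each degree, with an
automorphism $u$ of degree $-m$. The corresponding \emph{periodic module} is the
graded $A$-module $X$ with
\[
X^r=\prod_{j\geq0}V^{r-j}\otimes_{A_0}A_j .
\]
It has the endomorphism $\omega(v\otimes a)=uv\otimes za$ of degree $2$. A
\emph{map} of periodic modules is a homogeneous $A$-linear map commuting with
$\omega$, or equivalently with $u\otimes\sigma$. It can be prescribed freely on
$V^0\oplus\dots\oplus V^{m-1}$. By completeness, it is invertible if it is so
modulo $A_+$.

\begin{definition}
A \emph{factorisation} is a periodic module $X$ with a map $d$ of degree $1$
such that $d^2=\omega$. It is \emph{minimal} if $dX\subseteq XA_+$. Its
\emph{stalk} at a vertex $x$ is the complex $V_xX=(X/XA_+)e_x$.
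\end{definition}

The maps between two factorisations form a complex $\hom(X,Y)$. Shifts and
cones are given by the usual formulas, so the homotopy category $\F$ of
factorisations over $R$ is triangulated.

\subsection{A single polygon}
Consider a graded chord joining the sides $i$ and $j$ of $P$. Let $p$ be the
shortest path from $j$ to $i$ and $q$ the shortest path from $i$ to $j$. We
identify the chord with the factorisation over $H_P$ for which $V$ is free over
$k[u^{\pm1}]$ on generators $v$ at $i$ and $v'$ at $j$, of the given degrees
modulo $m$, and
\[
dv=v'p,\qquad dv'=\lambda_i(uv)q.
\]
This requires $|v'|-|v|=1-|p|$, which modulo $m$ is the rule for gradings.
Exchanging $i$ and $j$ gives an isomorphic factorisation.

\begin{lemma}\label{lm:split}
(1) Every factorisation is the direct sum of a contractible one and a minimal
one.

(2) Every minimal factorisation over $H_P$ is a direct sum of graded chords.
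\end{lemma}

\begin{proof}
Let $X\neq0$ and let $\ell$ be maximal with $dX\subseteq XA_+^\ell$. In (1) we
may assume that $\ell=0$. In (2) we have $1\leq\ell\leq N/2$, since $d^2=\omega$.
Choose a homogeneous $v\in V$, at a single vertex, with
$dv\notin XA_+^{\ell+1}$. Then $dv=v'p$, where $p$ is the path of length $\ell$
ending at that vertex and $v'\notin XA_+$.

The images of $v$ and $v'$ in $V$ are independent over $k[u^{\pm1}]$: in (1)
only the second is a cycle, and in (2) they lie at different vertices. So they
generate periodic submodules $Y_0$ and $Y_1$ such that $Y=Y_0\oplus Y_1$ is a
summand of the periodic module $X$. The equation $d^2v=\omega v$ determines
$dv'\in Y_0$, and shows that $Y$ is contractible in (1) and a graded chord in (2).

Let $\varphi\colon X\to Y_1$ be a projection killing $Y_0$. As $d$ maps $Y_0$
bijectively onto $Y_1A_+^\ell$, we can form
$\psi=\varphi+(d|_{Y_0})^{-1}\varphi d\colon X\to Y$. This is the identity on
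$Y$, and $\psi d=\varphi d+d\varphi=d\psi$. Hence $Y$ is a summand of the
factorisation $X$, and we conclude by induction on the rank of $V$.
\end{proof}

We say that a graded vector space has \emph{rank one} if it has dimension one in
the degrees of one residue class modulo $m$ and vanishes in all other degrees.

\begin{lemma}\label{lm:local}
Let $X$ and $Y$ be graded chords in $P$. Then $H^*\hom(X,Y)$ has rank one in the
following cases, and is zero otherwise:
\begin{itemize}
\item $X$ and $Y$ join the same two sides;
\item they have one side in common and, seen from it, $Y$ runs to the right
of $X$;
\item they have no side in common and they cross.
\end{itemize}
A non-zero class is non-zero on the stalk at each common side.
\end{lemma}

\begin{proof}
Use the above notation for $X$. The rule $\varphi\mapsto\varphi(v)$ gives a
surjective chain map from $\hom(X,Y)$ to a shift of $Ye_i/Ye_jp$. Its kernel is
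acyclic. Indeed, let $\varphi$ be a cycle with $\varphi(v)=yp$. Subtracting the
boundary of the map $v\mapsto0$, $v'\mapsto\pm y$, we may assume that
$\varphi(v)=0$. Then $\varphi(v')p=0$, so $\varphi=0$.

The complex $Ye_i/Ye_jp$ has a part of rank one for each end of $Y$ among the
sides $j+1,\dots,i$. If there are two such ends, $d$ maps one part bijectively
to the other. So the cohomology has rank one if there is exactly one such end,
and is zero otherwise. This gives the three cases. If that end is $i$, then
$\varphi(v)$ is a generator of $Y$. The assertion for $j$ follows by symmetry.
\end{proof}

\subsection{Gluing}
The algebras $R$ and $\prod_PH_P$ differ only in degree $0$. Therefore a minimal
factorisation $X$ over $R$ is the same as a family of minimal factorisations
$X_P$ over the $H_P$ together with, for each arc, an isomorphism commuting with
$u$ between the stalks at its two sides. For the same reason there is an exact
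sequence
\begin{equation}\label{eq:glue}
0\to\hom(X,Y)\to\bigoplus_P\hom(X_P,Y_P)\xrightarrow{\ \Delta\ }
\bigoplus_{x\in T}\hom_{k[u^{\pm1}]}(V_xX,V_xY)\to0,
\end{equation}
where $\Delta$ takes the difference of the maps induced at the two sides of $x$.

A graded strand $\gamma$ gives an object $X_\gamma$ of $\F$: we take the sum of its
chords and identify the stalks where consecutive chords meet. Now let $\gamma$ be
an $m$-loop, with a fixed orientation, and let $L$ be an invertible Jordan block.
We define $X_{\gamma,L}$ in the same way, taking as many copies of each chord as
the size of $L$ and inserting $L$ in one of the identifications. We let
$\rk X_{\gamma,L}$ be the size of $L$, and put $\rk X_\gamma=1$.

\begin{prop}\label{prop:objects}
The objects $X_\gamma$ and $X_{\gamma,L}$ are pairwise non-isomorphic and have
local endomorphism rings. Every object of $\F$ is a finite direct sum of them.
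\end{prop}

\begin{proof}
By Lemma~\ref{lm:split}, we may consider minimal objects in which each $X_P$ is a
sum of graded chords. Null-homotopic maps between these vanish on stalks, so
homotopy equivalences are isomorphisms. Such an object is given by one
invertible block matrix for each arc and each degree in $\Z/m$. The row blocks
are indexed by the graded chords ending in that degree on one side of the arc,
and the column blocks by those ending on the other side. Both index sets are
totally ordered from left to right.

By Lemma~\ref{lm:local}, closed maps of degree $0$ in the polygons induce block
triangular matrices on the stalks. These are arbitrary, except that the two
diagonal blocks belonging to the two ends of a chord agree. We thus have a full
functor, reflecting isomorphisms, onto the representations with invertible
matrices of a \emph{bunch of chains}. Two elements of the chains are tied when they
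are the ends of one chord, and no element is tied to itself.

By the classification of such representations (\cite{bondarenko}; see
also~\cite{bd}), the indecomposables are the strings and the bands. Strings are
indexed by words up to reversal, and have invertible matrices exactly when the word
starts and ends at untied elements. Bands are indexed by aperiodic cyclic words,
up to rotation and reversal, together with an invertible Jordan block. In our
case the untied elements belong to chords with one end on $\partial S$. So these
words are the graded strands and the $m$-loops. Chords with both ends on
$\partial S$ take no part in the gluing and give the remaining strands.
\end{proof}

Let $\Hom^\circ(X,Y)\subseteq\Hom_\F(X,Y)$ consist of the morphisms which induce
zero on the cohomology of the stalks at all boundary segments.

\begin{prop}\label{prop:morphisms}
(1) Let $X$ and $Y$ be indecomposable, supported on $\gamma$ and $\delta$. Unless
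$\gamma$ and $\delta$ are powers of the same closed curve,
\[
\sum_{r=1}^m\dim\Hom^\circ(X,Y[r])=\rk X\cdot\rk Y\cdot\crs(\gamma,\delta).
\]

(2) If $X=X_{\gamma,L}$ then $\Hom^\circ(X,X[1])\neq0$.

(3) Let $\gamma$ and $\delta$ be graded strands starting on the same boundary segment
in the same degree. Suppose that $\delta$ turns off to the right of $\gamma$ where
they separate. Then some morphism $X_\gamma\to X_\delta$ is non-zero on the stalk at
that segment.
\end{prop}

\begin{proof}
Form a graph whose vertices are the pairs consisting of a chord of $\gamma$ and a
chord of $\delta$ in the same polygon. Its edges are the pairs consisting of a
point of $\gamma$ and a point of $\delta$ on the same arc of $T$. The map
$H^*\Delta$ from~\eqref{eq:glue} is a direct sum over the components of this graph.
Under the hypothesis of (1) each component is a path, namely a maximal stretch
along which $\gamma$ and $\delta$ run parallel. The Jordan blocks can be
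trivialised along a path, so we may suppose that $\rk X=\rk Y=1$.

Consider a path with at least one edge. By Lemma~\ref{lm:local}, each edge and each
interior vertex contributes a space of rank one. An end vertex does so if,
travelling outwards, $\delta$ turns off to the right of $\gamma$, or if both end on
the same boundary segment; otherwise it contributes zero. The space at a vertex,
if non-zero, maps isomorphically to the space at each adjacent edge. So this part
of $H^*\Delta$ is onto with kernel of rank one if both ends contribute. It is
injective with cokernel of rank one if neither contributes, and it is bijective
otherwise.

A class in the kernel is non-zero on the stalk at any common boundary end. A
class coming from the cokernel vanishes on all stalks. Different paths affect
different matrix entries of the maps on stalks. Thus a path contributes to
$\Hom^\circ$, with rank one, exactly when $\delta$ turns off to the same side at both
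ends. This is the condition for a crossing. For a path with no edges the same
conclusions hold by Lemma~\ref{lm:local}. This proves (1) and (3).

In (2), the pairs formed by a chord and itself make up a cycle. In degree $0$ the
corresponding part of $H^*\Delta$ is a map between spaces of equal finite dimension
which kills the identity. Its cokernel is therefore non-zero, and it embeds in
$\Hom^\circ(X,X[1])$.
\end{proof}

For an $m$-curve $\gamma$ we write $X_\gamma$ for $X_{\gamma^\circ}$. A chord joining
the sides $i$ and $i-1$ will be called a \emph{corner}, and we say that it
\emph{points} from $i$ to $i-1$. If $x$ is an edge, the strand $x^\circ$ is obtained
by starting at the midpoint of $x$ and following corners, in the direction in which
they point, until the boundary is reached. We do this on both sides of $x$ if $x$ is
an arc. If $x$ is a boundary segment we arrive at the preceding segment $x^-$. All
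degrees on $x^\circ$ are $0$. Let $v_x\in X_x$ be the generator of degree $0$ at the
starting point.

\begin{lemma}\label{lm:evaluation}
Let $Y\in\F$.

(1) For every edge $x$, evaluation at $v_x$ gives
$\Hom_\F(X_x,Y)\cong H^0V_xY$.

(2) For every boundary segment $x$, the coefficient of the generator at the end of
$x^\circ$ on $x^-$ gives $\Hom_\F(Y,X_x)\cong DH^0V_{x^-}Y$.
\end{lemma}

\begin{proof}
Take $Y$ minimal, and let $Z$ be a corner in $P$ pointing from $i$ to $i-1$. By
Lemma~\ref{lm:local}, classes in $H^*\hom(Z,Y_P)$ correspond bijectively to maps of
stalks at $i$, and classes in $H^*\hom(Y_P,Z)$ to maps of stalks at $i-1$. So in both
cases $H^*\Delta$ is triangular with respect to the order of the chords along
$x^\circ$. It is surjective, and its kernel is freely parametrised by the component at
the starting point in (1) and at the end point in (2).
\end{proof}

\begin{definition}
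Let $\HH\subseteq\F$ be the full subcategory of objects whose stalks at the boundary
segments have cohomology only in degrees divisible by $m$. Let $G$ be the sum of the
$X_x$ over all edges, and $B$ the sum over the boundary segments. The \emph{category
of $m$-curves} is the quotient $\D_T=\HH/[B]$ by the morphisms factoring through
$\add B$.
\end{definition}

By Proposition~\ref{prop:objects}, the indecomposable objects of $\D_T$ are the
$X_\gamma$ for the inner $m$-curves and the $X_{\gamma,L}$ for the $m$-loops.

\section{$m$-Cluster Categories}\label{se:cluster}

Let $e=\sum_{x\in T}e_x$, $\widetilde E=R/zR$ and $E=e\widetilde Ee$. The algebra $E$
is a graded Brauer graph algebra (cf.~\cite{chq}). The linear form which takes $c_i$
to $\varepsilon_i$ and vanishes in degrees other than $N$ makes $E$ a graded symmetric
algebra.

For $A=R$, $\widetilde E$ or $E$, let $\Omega A$ be the cobar construction. This is the
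tensor algebra over $A_0$ on generators $p^*$ of degree $1-|p|$, dual to a basis of
paths $p$ of $A_+$, with differential dual to the multiplication. We put
\[
\Gamma=\Omega E,\qquad \Lambda=\Omega\widetilde E,\qquad\text{so that}\quad
\Gamma=\Lambda/\Lambda(1-e)\Lambda .
\]
Since $E$ is graded symmetric, $\Gamma$ is a Ginzburg dg algebra (cf.~\cite{vdb}). It
has an arrow of degree between $-m$ and $0$ for each ordered pair of distinct
non-boundary sides of a polygon, and a loop of degree $-m-1$ at each vertex. Its
superpotential is the signed sum of the $3$-cycles given by triples of such sides. Up
to sign conventions, $\Gamma$ is the algebra attached to $T$ in~\cite{iq,lz}, and
$\Lambda$ is the relative version in~\cite{christ1}. By~\cite{keller}, $\Gamma$ is
homologically smooth and bimodule $N$-Calabi--Yau.

The algebra $J=H^0\Lambda$ is the quadratic dual of the quadratic monomial algebra $R$.
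Its non-zero paths turn around a marked point, so it is a finite dimensional gentle
algebra. The same holds for its quotient $H^0\Gamma$. The \emph{$m$-cluster category}
of $T$ is the Verdier quotient
\[
\C_T=\per\Gamma/D_{\mathrm{fd}}(\Gamma),
\]
where $D_{\mathrm{fd}}(\Gamma)$ consists of the dg modules with finite dimensional total
cohomology. By~\cite[\S2]{guo} (see also~\cite[\S5]{iy}), $\C_T$ is Hom-finite and
$(m+1)$-Calabi--Yau, and the projection restricts to an equivalence
\begin{equation}\label{eq:domain}
\add\Gamma*\add\Gamma[1]*\dots*\add\Gamma[m]\xrightarrow{\ \sim\ }\C_T .
\end{equation}
If $T$ is a fan in a disc, then $\Gamma$ is the Ginzburg algebra of a quiver $Q$ of type
$A_{n-1}$ with zero superpotential, and $\C_T$ is $D^b(kQ)/\tau^{-1}[m]$
by~\cite[\S3]{guo}.

By the definition of the cobar construction, making a complex $V$ of $R_0$-modules into
a dg $\Lambda$-module amounts to giving $V\otimes_{R_0}\widetilde E$ a differential
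\[
v\otimes1\mapsto dv\otimes1+\sum_p\pm\, vp^*\otimes p .
\]
Moreover, the standard two-term resolution of a module over a tensor algebra gives
\begin{equation}\label{eq:koszul}
\RHom_\Lambda(V,V')=\hom_{\widetilde E}(V\otimes\widetilde E,V'\otimes\widetilde E),
\end{equation}
compatibly with composition. If $X$ is a factorisation, then $X/Xz$ is a dg module of
this form. We obtain a triangle functor
\[
\V\colon\F\to D(\Lambda),
\]
and the complex underlying $\V X$ is the sum of the stalks of $X$. Put
$hX=\tau_{\leq0}\V X$. The following lemma includes the computation of $H^*\Lambda$, which
is due to Christ~\cite{christ1}.

\begin{lemma}\label{lm:projective}
For every edge $x$, the element $v_x$ gives an isomorphism $e_x\Lambda\cong hX_x$.
\end{lemma}

\begin{proof}
The dg module $\V G$ has zero differential. It has dimension $\dim J$ in each degree
divisible by $m$ and vanishes in other degrees. The arrows of $J$ act along the corners,
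in the direction in which these point, so the $v_x$ generate $H^0\V G$.

The differential of $c_i^*$ in $\Omega R$ involves only paths of length less than $N$, so
it can be regarded as a cycle in $\Lambda$. Comparing coefficients of $c_i$ in
$d^2=\omega$, we see that this cycle acts as $\pm u$ on the stalk of $G$ at the edge with
side $i$. Hence $H^r\Lambda\to H^r\V G$ is onto for all $r\leq0$.

Now $H^r\Lambda$ is the sum of the spaces $\Ext^{p,q}_{\widetilde E}(R_0,R_0)$ with
$p-q=r$, where $p$ is the homological degree and $q$ the path length. As $z$ is a normal
non-zero-divisor of degree $N$, change of rings gives exact sequences
\[
\Ext^{p-2,q-N}_{\widetilde E}(R_0,R_0)\to\Ext^{p,q}_{\widetilde E}(R_0,R_0)\to
\Ext^{p,q}_R(R_0,R_0).
\]
Quadratic monomial algebras are Koszul, so the last terms vanish for $p\neq q$ and have
total dimension $\dim J$. Therefore
\[
\dim H^r\Lambda\leq\dim H^{r+m}\Lambda+\delta_{r,0}\dim J .
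\]
Since $H^r\Lambda=0$ for $r>0$, the above surjections are bijective.
\end{proof}

\begin{lemma}\label{lm:quotient}
Restriction identifies $D(\Gamma)$ with the full subcategory of $D(\Lambda)$ of modules
which are acyclic at all boundary segments. Its left adjoint
$\pi=-\otimes^L_\Lambda\Gamma$ induces a fully faithful functor
$\per\Lambda/\thick(hB)\to\per\Gamma$.
\end{lemma}

\begin{proof}
For dg $\Gamma$-modules, the complex~\eqref{eq:koszul} is the same whether it is formed
over $\widetilde E$ or over $E$. So restriction is fully faithful. Since
$\widetilde E_+$ is nilpotent, every $V\otimes\widetilde E$ is homotopy equivalent to one
in which $V$ has zero differential. If such a $V$ vanishes at the boundary segments, it
is a $\Gamma$-module. Thus $D(\Gamma)$ is the right orthogonal of the shifts of the compact
object $hB=(1-e)\Lambda$. The last statement follows from Neeman's localisation
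theorem~\cite{neeman}.
\end{proof}

\section{Proof of the geometric description}\label{se:proof}

Our aim in this section is to show that $\pi h$ induces an equivalence $\D_T\to\C_T$.

Call a triangle $X\to Y\to Z\to X[1]$ with terms in $\HH$ a \emph{conflation} if it gives
short exact sequences on the cohomology of the boundary stalks. A morphism in $\HH$ which
is injective (respectively surjective) on this cohomology is the first (respectively
second) map of a conflation. By Lemma~\ref{lm:evaluation}(2), each $Y\in\HH$ has a
conflation
\begin{equation}\label{eq:cosyzygy}
Y\to B_Y\to Y'\to Y[1],\qquad B_Y\in\add B .
\end{equation}

\begin{lemma}\label{lm:resolution}
For $X=K_0\in\HH$ there are conflations $K_{j+1}\to G_j\to K_j\to K_{j+1}[1]$, for
$0\leq j<m$, such that $H^0\V G_j\to H^0\V K_j$ is onto and $G_0,\dots,G_{m-1},K_m$ lie in
$\add G$.
\end{lemma}

\begin{proof}
The maps $G_j\to K_j$ exist by Lemma~\ref{lm:evaluation}(1), and we have to show that
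$K_m\in\add G$. Recall that $H^*\V$ is $m$-periodic and that $\V G$ lives in degrees
divisible by $m$. By induction, the long exact sequences give $H^r\V K_j=0$ for
$1\leq r\leq j\leq m-1$. So the cohomology of $\V K_{m-1}$ lies in degrees divisible by $m$.
The same then holds for $\V K_m$, and $H^0\V K_m$ is a $J$-submodule of $H^0\V G_{m-1}$.

Let $\gamma$ be the graded strand or $m$-loop of an indecomposable summand of $K_m$. All
its degrees are $0$, so all its chords are corners. No non-zero element of $H^0\V G$ at an
arc of $T$ is killed by all arrows of $J$. Hence no two consecutive chords of $\gamma$
point towards each other. If $\gamma$ were closed, it would then turn around one marked
point forever, which is impossible since $M\subset\partial S$. So $\gamma$ is a strand, and
all its chords point away from a single point, on an edge $x$ say. This means that
$\gamma=x^\circ$.
\end{proof}

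\begin{lemma}\label{lm:faithful}
The functor $h\colon\HH\to D(\Lambda)$ is fully faithful, and takes values in
$\add\Lambda*\dots*\add\Lambda[m]$. For $X\in\HH$ and $r>0$ we have
\[
\Hom(hB,hX[r])=0=\Hom(hX,hB[r]).
\]
\end{lemma}

\begin{proof}
Because of the surjectivity on $H^0$, the truncations of the triangles in
Lemma~\ref{lm:resolution} are again triangles, and they map to the untruncated ones.
Together with Lemma~\ref{lm:projective}, this gives the statement on the values of $h$.

Consider the natural map
\begin{equation}\label{eq:compare}
\Hom_\F(X,Y)\to\Hom(hX,\V Y),\qquad Y\in\F .
\end{equation}
It is bijective for $X\in\add G$, by Lemmas~\ref{lm:evaluation}(1)
and~\ref{lm:projective}. By the five lemma it is bijective for $K_{m-1},\dots,K_0$ in turn,
and so for all $X\in\HH$. Since $\Hom(hX,\V Y)=\Hom(hX,hY)$, the functor $h$ is fully
faithful.

The first vanishing holds because $hB\in\add\Lambda$. The second holds for $r>m$ by the
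statement on the values of $h$. Let $1\leq r\leq m$. The cone of $hB\to\V B$ has cohomology
in degrees at least $m$. So $\Hom(hX,hB[r])$ embeds in $\Hom(hX,\V B[r])$, which is
$\Hom_\F(X,B[r])$ by~\eqref{eq:compare}. A morphism in the image is zero on $H^0\V$,
because $H^0(hB[r])=0$. As $X\in\HH$, it is then zero on all the cohomology of the boundary
stalks. By Lemma~\ref{lm:evaluation}(2) it is zero.
\end{proof}

\begin{prop}\label{prop:equivalence}
The functor $\pi h$ induces an equivalence $\Phi\colon\D_T\to\C_T$, which takes conflations
to triangles.
\end{prop}

\begin{proof}
We use silting reduction~\cite[Theorem~1.1]{iy}. Let $P$ be a summand of a silting object
in a Hom-finite triangulated category $\mathcal T$. Let $\mathcal Z$ consist of the objects
$Z$ with $\Hom(P,Z[r])=0=\Hom(Z,P[r])$ for all $r>0$. The theorem says that
$\mathcal Z/[P]\to\mathcal T/\thick P$ is an equivalence.

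We take $\mathcal T=\per\Lambda$, which is Hom-finite by Lemma~\ref{lm:projective}, and
$P=hB$. By Lemmas~\ref{lm:faithful} and~\ref{lm:quotient}, $\pi h$ embeds $\D_T$ fully
faithfully in the left hand side of~\eqref{eq:domain}. So $\Phi$ is fully faithful.

Let $X\to Y\to Z\to X[1]$ be a conflation. The cone of $hX\to hY$ maps to $hZ$, and the
cone of this map is the cokernel of $H^0\V Y\to H^0\V Z$. This cokernel is finite
dimensional and vanishes at the boundary segments. By Lemma~\ref{lm:quotient}, $\pi$ takes
it into $D_{\mathrm{fd}}(\Gamma)$. So $\Phi$ takes the conflation to a triangle.

For any morphism $X\to Y$ in $\HH$, the map $X\to Y\oplus B_X$ starts a conflation. Hence
the essential image of $\Phi$ is closed under cones. It contains $\add\Gamma$, so it is all
of $\C_T$ by~\eqref{eq:domain}.
\end{proof}

\begin{lemma}\label{lm:ext}
For $X,Y\in\HH$ and $1\leq r\leq m$ we have
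$\Ext^r_{\C_T}(\Phi X,\Phi Y)\cong\Hom^\circ(X,Y[r])$.
\end{lemma}

\begin{proof}
In~\eqref{eq:cosyzygy} we have $\Phi Y'\cong(\Phi Y)[1]$. By
Lemma~\ref{lm:evaluation}(2), $\Hom^\circ(X,Y[r])$ is the kernel of
$\Hom_\F(X,Y[r])\to\Hom_\F(X,B_Y[r])$. So it is the cokernel of
\[
\Hom_\F(X,B_Y[r-1])\to\Hom_\F(X,Y'[r-1]).
\]
Every morphism $B\to Y'$ lifts to $B_Y$, by Lemma~\ref{lm:evaluation}(1). Thus for $r=1$ the
cokernel is $\Hom_{\D_T}(X,Y')$, as required. For $1<r\leq m$, the first term vanishes by
Lemma~\ref{lm:evaluation}(2), and the second equals $\Hom^\circ(X,Y'[r-1])$ for degree
reasons. The result follows by induction on $r$.
\end{proof}

\section{A stable translation quiver of curves}\label{se:quiver}

From now on we write $\gamma$ for $\Phi X_\gamma$; it is zero if $\gamma$ is a boundary
segment. Let $\Theta_T$ be the quiver whose vertices are the inner $m$-curves, with arrows
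as follows. For each end of $\gamma$, move this end backwards by $m$ segments. If the
resulting $m$-curve $\gamma'$ is inner, draw an arrow $\gamma\to\gamma'$.

We describe a curve by the ends $(x,y)$ of a lift to the universal cover, and write $x+i$ for
the point reached from $x$ by moving $i$ segments forward. By (W1), if $(x,x+i)$ is an inner
$m$-curve and $i>0$, then $i>m$.

\begin{lemma}\label{lm:triangle}
Let $(x,y)$, $(x,y')$ and $(x',y)$ be $m$-curves, where $y'$ lies strictly to the right and
$x'$ strictly to the left of the lift running from $x$ to $y$. Then there is a triangle
\[
(x,y)\to(x,y')\oplus(x',y)\to(x',y')\to(x,y)[1]
\]
in $\C_T$. In particular, $\gamma[1]\cong\rho\gamma$ for every inner $m$-curve $\gamma$.
\end{lemma}

\begin{proof}
The results of Section~\ref{se:category} apply to factorisations on the universal cover which
are supported on finitely many edges. There, Proposition~\ref{prop:morphisms}(3) gives a
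morphism $X_{(x,y)}\to X_{(x,y')}\oplus X_{(x',y)}$ which is bijective on the boundary stalks
belonging to $x$ and $y$. The boundary stalks of its cone have cohomology only at $x'$ and
$y'$, where it has rank one and degree $0$. There are no closed strands in the universal
cover, so the cone is $X_{(x',y')}$ by Proposition~\ref{prop:objects}.

Summing over the fibres of the covering commutes with cones, and gives a conflation in $\HH$.
Now apply $\Phi$. For the last statement take $y'=x+1$ and $x'=y+1$.
\end{proof}

\begin{prop}\label{prop:AR}
Let $\gamma=(x,y)$ be an inner $m$-curve, $\gamma_1=(x+m,y)$ and $\gamma_2=(x,y+m)$. There is
an almost split triangle
\[
\rho^m\gamma\to\gamma_1\oplus\gamma_2\to\gamma\xrightarrow{\ \xi\ }\gamma[m+1].
\]
\end{prop}

\begin{proof}
The triangle exists by Lemma~\ref{lm:triangle}. Let $a_r$ be the rank of composition with
$\xi[r]$ on $\Hom(\gamma,\gamma[r])$. Apply $\Hom(\gamma,-)$ to the triangle. By
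Lemma~\ref{lm:ext} and Proposition~\ref{prop:morphisms}(1),
\[
\sum_{r=1}^m(a_{r-1}+a_r)=\crs(\gamma,\rho^m\gamma)+\crs(\gamma,\gamma)
-\crs(\gamma,\gamma_1)-\crs(\gamma,\gamma_2).
\]
We compute the right hand side as a sum over the lifts of $\gamma$. The contributions of a
lift cancel unless it has the form $(x+i,y+j)$ with $0\leq i,j\leq m$, and then
$i\equiv j\pmod m$ by (W1). Such a lift crosses neither $(x+m,y)$ nor $(x,y+m)$. It crosses
$(x,y)$ if and only if $i=j>0$, and it crosses $(x+m,y+m)$ if and only if $i=j<m$. So the right
hand side is $\sum_{r=1}^m(s_{r-1}+s_r)$, where $s_r=1$ if $\gamma[r]\cong\gamma$ and $s_r=0$
otherwise.

This sum is positive, so $\xi\neq0$. It follows that $a_r\geq s_r$ for all $r$, and hence that
$a_0=1$. Thus $\xi$ is killed by the radical of $\End(\gamma)$, and spans the socle of
$\Hom(\gamma,\gamma[m+1])\cong D\End(\gamma)$. Such a morphism defines an almost split
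triangle~\cite[\S I.2]{rv}.
\end{proof}

Combining Propositions~\ref{prop:objects}, \ref{prop:morphisms}, \ref{prop:equivalence}
and~\ref{prop:AR} with Lemmas~\ref{lm:ext} and~\ref{lm:triangle}, we obtain the main result.

\begin{theorem}\label{thm:main}
Let $m\geq1$ and let $T$ be any $(m+2)$-angulation of an unpunctured marked surface. The
$m$-cluster category $\C_T$ is equivalent to the category $\D_T$ of $m$-curves. Moreover:
\begin{enumerate}
\item The indecomposable objects of $\C_T$ correspond bijectively to the inner $m$-curves and
the pairs consisting of an $m$-loop and an invertible Jordan block.
\item If indecomposables $X$ and $Y$ are supported on $\gamma$ and $\delta$, which are not
powers of the same closed curve, then
\[
\sum_{r=1}^m\dim\Ext^r_{\C_T}(X,Y)=\rk X\cdot\rk Y\cdot\crs(\gamma,\delta).
\]
If $X$ is supported on an $m$-loop, then $\Ext^1_{\C_T}(X,X)\neq0$.
\item The shift acts on $m$-curves as $\rho$. The inner $m$-curves form a union of components
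of the Auslander--Reiten quiver of $\C_T$, isomorphic to $(\Theta_T,\rho^m)$ as a stable
translation quiver.
\end{enumerate}
\end{theorem}

For a disc, $\Theta_T$ is the quiver of $m$-diagonals and is the whole Auslander--Reiten
quiver. An $m$-cluster category of Dynkin type is the additive hull of the mesh category of
its Auslander--Reiten quiver, so this is the theorem of~\cite{bm1}. For other surfaces a mesh
category does not suffice, since it misses the morphisms between different components.

\section{The $m$-cluster tilting objects}\label{se:tilting}

An object $Z$ of $\C_T$ is \emph{$m$-cluster tilting} if $\add Z$ consists exactly of the
objects $Y$ with $\Ext^r(Z,Y)=0$ for $1\leq r\leq m$. We call an angulation \emph{admissible}
if it consists of $m$-arcs.

\begin{theorem}\label{thm:tilting}
The map $T'\mapsto\bigoplus_{\alpha\in T'}\alpha$ is a bijection from the admissible
angulations of $S$ to the isomorphism classes of basic $m$-cluster tilting objects of $\C_T$.
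\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the basic objects without self-extensions in degrees $1,\dots,m$
correspond to the sets $T'$ of non-crossing $m$-arcs. Such an object is $m$-cluster tilting if
and only if every $m$-loop, and every inner $m$-curve outside $T'$, crosses $T'$.

A complementary region of $T'$ which is not a disc contains a non-contractible closed curve,
and hence supports an $m$-loop. So the condition on $m$-loops says that all regions are discs.
By Example~\ref{ex:polygon}, the condition on $m$-curves then says that each region has exactly
$m+2$ sides.
\end{proof}

Removing an arc $\alpha$ from an angulation leaves either a $(2m+2)$-gon or an annulus with $m$
boundary segments. The \emph{flip} at $\alpha$ moves both ends of $\alpha$ one step forward along
the boundary of this region. Flips and their inverses generate an equivalence relation on
angulations, which we call \emph{flip equivalence}.

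For an arc $\alpha$ joining two different boundary components, let $\alpha(i,j)$ be the result of
moving its ends forward by $i$ and $j$ segments. If $\alpha$ is an $m$-arc, then $\alpha(i,j)$ is an
$m$-arc if and only if $i\equiv j\pmod m$. In an annulus with $p$ and $q$ segments on its two
boundary components we have $\alpha(i+p,j-q)=\alpha(i,j)$. So if $p+q=m$, the $m$-arcs joining the
two components are the $\alpha(i,i)$. In a $(2m+2)$-gon the $m$-arcs are the diameters.

It follows that two admissible angulations differ in one arc if and only if they are related by
repeated flips at that arc. Thus the mutation classes of $m$-cluster tilting objects, generated by
exchanging one summand at a time, are the flip equivalence classes of admissible angulations.

\begin{cor}\label{cor:rotation}
Every angulation $T$ is flip equivalent to $\rho T$.
\end{cor}

\begin{proof}
The two-term silting objects of $\per\Gamma$ correspond bijectively to the support $\tau$-tilting
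modules over $H^0\Gamma$, compatibly with mutation~\cite{air,by}. The support $\tau$-tilting graph of
a finite dimensional gentle algebra is connected~\cite{fglz}. So $\Gamma$ and $\Gamma[1]$ are joined
by a sequence of two-term silting objects, each differing from the next in one summand. Silting
objects become $m$-cluster tilting in $\C_T$~\cite[\S5]{iy}, and $\Gamma$ and $\Gamma[1]$ correspond
to $T$ and $\rho T$.
\end{proof}

\section{The mutation classes}\label{se:mutation}

Let $T'$ be any angulation of $S$. The difference $w_{T'}-w_T$ measures the rotation of one line
field against the other along a path. Modulo $m$ this is additive and homotopy invariant, and it
vanishes along $\partial S$. So it is a class in
\[
H^1(S,\partial S;\Z/m)\cong(\Z/m)^{2g+b-1}.
\]
Such a class is determined by its values on the arcs of $T'$. Hence each angulation is admissible
for exactly one of the functions $w=w_T+\kappa$ with $\kappa\in H^1(S,\partial S;\Z/m)$.

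In this section $w$ is any one of these functions; they all satisfy (W1)--(W4). For the purposes of
induction, $\Sigma$ denotes any connected surface obtained by cutting $S$ along $m$-arcs, and $g$, $b$
and $M$ refer to $\Sigma$. Properties (W1)--(W4) hold in $\Sigma$, and so does~\eqref{eq:area}, with
the same $n$. The first lemma is a standard use of (W3) and (W4); compare~\cite{cs}.

\begin{lemma}\label{lm:slide}
(1) Every one-holed torus in $\Sigma$ contains a non-separating simple closed curve of winding number
$0$.

(2) Let $Y\subseteq\Sigma$ be a two-holed torus with a boundary curve of winding number $0$, and let
$c,c'\subset Y$ be simple closed curves meeting once. For every $j\in\Z$ there is a homeomorphism
supported in $Y$ which fixes $c'$ and changes $w(c)$ by $2j$.
\end{lemma}

\begin{proof}
For (1), take two curves meeting once and carry out the Euclidean algorithm on their winding numbers,
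using (W4). For (2), slide $c'$ over the given boundary curve to obtain a curve $c''$ which is disjoint
from $c'$ and meets $c$ once. By (W3), $w(c'')=w(c')\pm2$. Now take a power of $t_{c'}^{-1}t_{c''}$.
\end{proof}

If there are two disjoint one-holed tori, we obtain a surface $Y$ as in (2) by joining the first torus
by a band to one side of a curve given by (1) in the second.

A \emph{free arc} is a properly embedded interval in $\Sigma$, up to isotopies which may move its ends. A
\emph{placement} of it is obtained by sliding its ends to marked points without letting them pass each
other. Let $a$ be an oriented non-separating free arc with both ends on one boundary component. Let $I(a)$
be the boundary interval running forward from its terminal to its initial end. Let $c(a)$ be the closed
curve parallel to $a\cup I(a)$, and put $\mu(a)=w(c(a))-1$. By (W2), a placement with $s$ segments in
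$I(a)$ is an $m$-arc if and only if
\begin{equation}\label{eq:placement}
s\equiv\mu(a)\pmod m .
\end{equation}

\begin{lemma}\label{lm:existence}
(1) Let $\Sigma'$ be a connected surface of genus at least $2$ obtained by cutting $\Sigma$ along arbitrary
arcs, and let $x$ be a boundary segment of $\Sigma$. Then $\Sigma'$ contains a non-separating $m$-arc whose
ends are among the ends of $x$.

(2) If $n\geq2$ or $g=0$, then $\Sigma$ has an admissible angulation.
\end{lemma}

\begin{proof}
(1) Take a non-separating free arc $a$ of $\Sigma'$ with $I(a)\subset x$. By Lemma~\ref{lm:slide} we can
arrange that $\mu(a)$ is $0$ or $1$. Now use~\eqref{eq:placement}.

(2) This is clear for a disc. Otherwise, by induction, it is enough to find a non-separating $m$-arc. If
$b\geq2$, take an arc joining two boundary components and move one of its ends. If $g\geq2$, use (1). If
$g=b=1$, then $|M|=nm-2\geq m-1$, so~\eqref{eq:placement} can always be solved.
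\end{proof}

We shall use the following consequence of a theorem of Harer~\cite[Theorem~1.4]{harer}. Let $g\geq1$, and let
$B_1,B_2$ be boundary components, possibly equal. Then any two non-separating free arcs from $B_1$ to $B_2$ are
joined by a sequence of such arcs in which consecutive terms are disjoint and have connected complement.

If $b=1$, we call two disjoint free arcs \emph{interleaved} if their ends alternate; their complement is then
connected. In this case the sequence can be chosen so that consecutive terms are interleaved. Indeed, suppose that
two consecutive terms are not interleaved. Cutting along them gives a connected surface with three boundary
components. An arc joining the two components which each involve only one of the terms is interleaved with both.

\begin{prop}\label{prop:flips}
If $n\geq3$ or $g=0$, any two admissible angulations of $\Sigma$ are flip equivalent.
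\end{prop}

\begin{proof}
We use induction on $2g+b-1$. In a disc we can increase the number of arcs at a fixed vertex by flips until we
reach the fan. Suppose that $\Sigma$ is not a disc, and let $\alpha$ be a non-separating $m$-arc. By
Lemma~\ref{lm:existence}(2) and induction, the admissible angulations containing $\alpha$ exist and lie in one class,
which we denote by $K(\alpha)$. By Lemma~\ref{lm:existence}(2) and Corollary~\ref{cor:rotation}, we have:
\begin{itemize}
\item[(K1)] $K(\alpha)=K(\beta)$ if $\alpha$ and $\beta$ do not cross and have connected complement;
\item[(K2)] $K(\rho\alpha)=K(\alpha)$.
\end{itemize}
Every angulation contains a non-separating arc, and if $b\geq2$ it contains one joining two different boundary
components. It is enough to show that $K$ is constant on the $m$-arcs of this kind.

\smallskip
\emph{Case 1: $b\geq3$.}
Call two free arcs, each joining two different boundary components, \emph{linked} if they are disjoint and have exactly
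one boundary component in common. Let $a$ join $B_1$ to $B_2$, and let $a'$ be linked to $a$ and join $B_2$ to $B_3$. Let
$\alpha$ be an $m$-arc placing $a$. By moving the end on $B_3$ we find an $m$-arc $\beta$ which places $a'$ and does not cross
$\alpha$. Nor does it cross any $\alpha(i,0)$, where the first index refers to $B_1$. By (K1) and (K2), $K$ has a single value
$K(a)$ on the $m$-arcs placing $a$, and $K(a)=K(a')$.

At most two links lead from any such free arc to one joining $B_1$ to $B_2$. By the usual surgery argument
(cf.~\cite{hatcher}), any two free arcs from $B_1$ to $B_2$ are joined by a sequence of such arcs with consecutive terms
disjoint. Two disjoint ones are both linked to an arc from $B_3$ to $B_1$ in their complement. So $K$ is constant.

\smallskip
\emph{Case 2: $b=2$, $g=0$.}
If $n=1$, all $m$-arcs joining the two components are rotations of each other, as we saw in Section~\ref{se:tilting}. If
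$n\geq2$, one component, say the first, has at least $m$ segments. Then $\alpha$ and $\alpha(m,0)$ do not cross, and they cut
$\Sigma$ into two discs. So they lie in a common admissible angulation, and (K2) shows that $K$ is constant.

\smallskip
\emph{Case 3: $b=2$, $g\geq1$.}
Let $B_2$ have at least as many segments as $B_1$, and let $\alpha$ be an $m$-arc joining them. The surface cut along $\alpha$
has a non-separating $m$-arc $\beta$ with both ends on $B_2$. For $g\geq2$ this is Lemma~\ref{lm:existence}(1). For $g=1$ we have
$|M|\geq3m-4$, so $B_2$ has at least $m-1$ segments and we can solve~\eqref{eq:placement}. The arc $\beta$ crosses no
$\alpha(i,0)$. As in Case~1, it follows that $K(\alpha)=K(a)$ depends only on the underlying free arc $a$.

By Harer's theorem, it remains to compare two disjoint free arcs $a,a'$ from $B_1$ to $B_2$ with connected complement. The
placements of $a'$ which do not cross a given placement of $a$ have $|M|+1$ consecutive winding numbers. So if $|M|\geq m-1$ we
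are done by (K1).

Otherwise $2\leq|M|\leq m-2$, and~\eqref{eq:area} gives $4g\geq2m+2\geq10$. Cut along non-crossing placements of $a$ and $a'$.
The result has genus $g-1\geq2$, so it contains a non-separating $m$-arc $\beta$ with both ends on $B_2$. Moving the ends on
$B_1$, we turn each of the two placements into an $m$-arc which does not cross $\beta$. Hence $K(a)=K(\beta)=K(a')$.

\smallskip
\emph{Case 4: $b=1$, $|M|\geq m-1$.}
Put $\ell=|M|$. A placement of $a$ is given by the positions $x_0\leq x_1\leq x_0+\ell$ of the ends of $I(a)$ in the universal
cover of $\partial\Sigma$. Up to rotation it is determined by $s=x_1-x_0$. Let $a$ and $a'$ be interleaved, named so that $I(a')$
starts in $I(a)$. Placements $(x_0,x_1)$ and $(y_0,y_1)$ of them do not cross if
\begin{equation}\label{eq:interleave}
x_0\leq y_0\leq x_1\leq y_1\leq x_0+\ell .
\end{equation}
This can be achieved with arbitrary values of $s$ and $t=y_1-y_0$ in $\{0,\dots,\ell\}$, by taking $y_0=\max(x_0,x_1-t)$. Since
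$\ell\geq m-1$, every non-separating free arc can be placed as an $m$-arc. So $K$ is constant by (K1), (K2) and Harer's theorem.

\smallskip
\emph{Case 5: $b=1$, $|M|\leq m-2$.}
Here $m\geq3$, and $g\geq3$ by~\eqref{eq:area}. We make up for the lack of marked points by using handles. Call a subsurface cut off
by a separating free arc a \emph{petal}.

\emph{Step 1. If $\Pi$ is a petal of genus $2$, then $K$ has a single value $K(\Pi)$ on the $m$-arcs placing non-separating free
arcs contained in $\Pi$.}

Such $m$-arcs exist by the proof of Lemma~\ref{lm:existence}(1). Choose $g-2$ disjoint one-holed tori outside $\Pi$, and cut each
along a non-separating curve of winding number $0$. The result is the union of a core $\Sigma_0$, of genus $2$ with one boundary
component, and a collar of $\partial\Sigma$ with $H=2g-4\geq2$ holes. We arrange the holes along the middle circle of the collar, so
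that $\Pi$ is the union of the core and a radial strip passing between two holes.

Let $a$ be a non-separating free arc of the core. An \emph{extension} of $a$ is an arc of $\Sigma$ obtained by continuing the two ends
of $a$ disjointly, first to gaps between holes on the middle circle and then to marked points. The placements in the statement of
Step~1 are extensions. The \emph{type} of an extension is $(s,j)$ if the part of the collar between its ends which adjoins $I(a)$
contains $s$ boundary segments and $j$ holes. By (W2) and (W3), an extension is an $m$-arc if and only if
\[
s+2j\equiv\mu(a)\pmod m ,
\]
where $\mu(a)$ is computed in the core. The left hand side takes every value from $0$ to $|M|+2H=nm-6$, and $nm-6\geq m-1$. So every $a$
has an extension which is an $m$-arc.

Let $\theta$ be the operation which advances both ends of an extension by one gap on the middle circle. The extensions of $a$ of a given
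type form a single orbit under the commuting operations $\rho$ and $\theta$. Extensions of two interleaved arcs do not cross if
\eqref{eq:interleave} holds both on the boundary, with $\ell=|M|$, and on the middle circle, with $\ell=H$. As in Case~4, this can be
achieved for any two types.

Form a graph on the extensions which are $m$-arcs, by joining the pairs just described and joining each $\alpha$ to $\rho\alpha$. Then $K$
is constant on its components, and $\theta$ acts on it. By Harer's theorem for the core, $\theta$ permutes the components transitively. So it
is enough to find one $\alpha$ lying in the same component as $\theta\alpha$.

By two applications of Lemma~\ref{lm:slide}(2) in the core, there are interleaved arcs $a,a'$ with $\mu(a),\mu(a')\in\{2,3\}$. They have
extensions $\alpha,\beta$ with $j=1$ which are $m$-arcs. Choose these to satisfy~\eqref{eq:interleave} on the boundary, and to have positions
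$(0,1)$ and $(1,2)$ on the middle circle. Then $\theta\alpha$ has position $(1,2)$ there, and $\beta$ is joined to both $\alpha$ and
$\theta\alpha$.

\emph{Step 2. The class $K(\Pi)$ does not depend on $\Pi$.}

We follow a method of Putman~\cite{putman}. Choose disjoint petals $P_1,\dots,P_g$ of genus $1$, in this order along the boundary. Let $\Pi_i$
be the petal of genus $2$ containing $P_i$, $P_{i+1}$ and the boundary interval between them. We claim that $K(\Pi_1)=K(\Pi_2)$.

Take a non-separating curve $c\subset P_2$ with $w(c)=0$. Join $P_1$ to one side of $c$ by a band in $\Pi_1$, and join $P_3$ to the other side by
a disjoint band in $\Pi_2$. This gives disjoint two-holed tori $Y_1\subset\Pi_1$ and $Y_3\subset\Pi_2$. By Lemma~\ref{lm:slide}(2), for $i=1,3$
there is a non-separating free arc $a_i\subset Y_i$ with $I(a_i)\subset P_i$ and $\mu(a_i)\in\{0,1\}$. If $m$ is odd we can take $\mu(a_i)=0$. If
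$m$ is even then so is $|M|$, by~\eqref{eq:area}, and hence $|M|\geq2$. In both cases $a_1$ and $a_3$ can be placed as non-crossing $m$-arcs. Their
complement is connected, so the claim follows from (K1).

The same argument shows that $K(\varphi\Pi_1)=K(\varphi\Pi_2)$ for every mapping class $\varphi$ of $\Sigma$. The mapping class group is generated by
Dehn twists each of which is supported in some $\Pi_i$, for instance by the Humphries generators~\cite[\S4.4]{fm}. Let $t$ be one of these or its
inverse. Then $t$ preserves $\Pi_1$ or $\Pi_2$, so $K(\varphi t\Pi_1)=K(\varphi\Pi_1)$. Hence $K(\varphi\Pi_1)$ is independent of $\varphi$. Every petal
of genus $2$ has the form $\varphi\Pi_1$, which completes Step~2.

Every non-separating free arc lies in a petal of genus $2$, so $K$ is constant.
\end{proof}

\begin{theorem}\label{thm:mutation}
Let $T$ be an $(m+2)$-angulation of a surface $S$ of genus $g$ with $b$ boundary components. Suppose that $T$ has at least three polygons or that $g=0$.
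\begin{enumerate}
\item Any two basic $m$-cluster tilting objects of $\C_T$ are related by a sequence of mutations.
\item Two angulations $T'$ and $T''$ of $S$ are flip equivalent if and only if $w_{T'}=w_{T''}$. There are exactly $m^{2g+b-1}$ equivalence classes.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:tilting} and Proposition~\ref{prop:flips}. For (2), note that flips preserve admissibility. By
Lemma~\ref{lm:existence}(2) and Proposition~\ref{prop:flips}, each function $w_T+\kappa$ accounts for exactly one class.
\end{proof}

We end by showing that three cannot be replaced by two.

\begin{ex}
Let $m\geq3$. Take two $N$-gons and glue side $i$ of the first to side $i$ of the second, for $i=1,2,3,4$, so as to obtain an oriented surface $S$ with an
angulation $T$. Since $N\geq5$, all vertices lie on the boundary. Exchanging the polygons is an orientation-preserving involution $\iota$ which reverses each
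arc of $T$. It exhibits $S$ as a double cover of a disc with four branch points. So $S$ is a torus with two boundary components, which are exchanged by $\iota$,
and each arc of $T$ joins them.

Suppose that $\iota$ exchanges the two polygons of an angulation and preserves each of its arcs. Removing an arc leaves a $(2m+2)$-gon on which $\iota$ acts as
the half-turn, so a flip preserves this property. Thus all arcs of all angulations flip equivalent to $T$ are $\iota$-invariant.

Let $t_1$ and $t_2$ be the Dehn twists about the two boundary components. By (W4), the angulations $t_1^{mj}T$, for $j\in\Z$, are admissible. For $\alpha\in T$ we
have $\iota(t_1^{mj}\alpha)=t_2^{mj}\alpha$. This differs from $t_1^{mj}\alpha$ when $j\neq0$, since no non-trivial powers of the two boundary curves are conjugate in
$\pi_1(S)$. So $t_1^{mj}T$ is not flip equivalent to $T$ for $j\neq0$. Applying powers of $t_1^m$, we see that these angulations are pairwise inequivalent. By
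Theorem~\ref{thm:tilting}, the category $\C_T$ has infinitely many mutation classes of $m$-cluster tilting objects.
\end{ex}

\end{document}
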